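\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Bayesian Mixtures with Interacting Atoms under Misspecification:\\ How Many Clusters, and Where}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point process priors with repulsive or attractive atoms are used to keep misspecified Bayesian mixtures from creating spurious clusters. We determine what they achieve in large samples. For univariate Gaussian location mixtures whose true mixing law is spread over finitely many intervals, the posterior number of clusters is asymptotic to $\log n/(2\log\log n)$, and the cluster centres follow the equilibrium measure of those intervals. Both limits are the same under Poisson, Strauss, Gaussian determinantal and shot-noise Cox priors. We also bound the number of components for arbitrary kernels and data. In dimension $d$ this gives the order $(\log n/\log\log n)^d$, which no prior can reduce while estimating the density at a polynomial rate. We then show that the number of groups of a shot-noise Cox mixture diverges whenever the number of clusters does, which answers a question of Beraha, Argiento, Camerlenghi and Guglielmi. Finally, we prove that normalising the shot-noise intensity removes this defect. For general kernels in any dimension, a single fixed prior is then consistent for the density, for the unknown number of separated nonparametric clusters, and for their distributions.
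\end{abstract}

\section{Introduction}

A Bayesian mixture model returns a density estimate and a partition of the data at once, and the blocks of the partition are routinely read as subpopulations. This reading depends on the kernel having the right shape. When it does not, the posterior improves the fit by adding components, and their number diverges with the sample size (Cai et al., 2021).

Two remedies act on the prior for the component locations. Repulsive mixtures penalise nearby locations (Petralia et al., 2012; Xu et al., 2016; Xie and Xu, 2020). Attractive mixtures let the locations aggregate, and report groups of components in place of single components. Beraha et al.\ (2023) placed both in one point process framework, and proposed the shot-noise Cox process (SNCP) as a way around the trade-off between density estimation and clustering. In their Section 6.1 they leave two questions open. How does the number of clusters of a misspecified repulsive mixture behave as $n\to\infty$? Does the number of groups of an SNCP mixture converge to the true number of subpopulations?

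In this paper we answer the first question exactly for univariate Gaussian location mixtures, and up to constants in higher dimension. We answer the second in the negative for every kernel. We then give a prior, in the same framework, under which the trade-off disappears.

\subsection{Mixture models and misspecification}

Let $\Theta\subset\R^d$ be compact and convex with non-empty interior, and let $f(z\mid\theta)$ be a kernel. The model is
\begin{equation}\label{model}
Z_i\mid G\ \overset{\rm iid}{\sim}\ f_G=\int f(\cdot\mid\theta)\,G(\dd\theta),\qquad
G=\sum_{j=1}^M w_j\delta_{X_j},\qquad w_j=\frac{S_j}{S_1+\dots+S_M}.
\end{equation}
Here $\Phi=\{X_1,\dots,X_M\}$ is a finite simple point process on $\Theta$, and the jumps $S_j$ are i.i.d.\ from a law $H$, independently of $\Phi$. The empty configuration has likelihood zero. Each observation is allocated to the atom that generated it. An atom is \emph{active} if it receives an observation, and the number $K_n$ of active atoms is the number of clusters.

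The data $Z=(Z_1,\dots,Z_n)$ are i.i.d.\ from $f_0=f_{G_0}$, where $G_0$ is a probability measure on $\Theta$ with infinite support. The case to keep in mind is that $G_0$ lives on $L_0$ separate regions. The population then consists of $L_0$ subpopulations whose shapes are unknown and differ from the kernel.

\subsection{Contributions and outline of the paper}

Section~\ref{sec:priors} lists the priors. Section~\ref{sec:clusters} concerns the clusters. Theorem~\ref{main} gives their number, with the exact constant, and the limit law of their centres. Neither depends on the interaction between the atoms. Theorem~\ref{cara} is a finite-sample bound on $M$ for any kernel and any data, and Corollary~\ref{dim} derives from it the order of $K_n$ in every dimension. Section~\ref{sec:groups} concerns the groups. Theorem~\ref{sncp} shows that the SNCP is inconsistent, and Theorem~\ref{fix} that its normalised version is consistent. Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendix.

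The main technical step compares the posterior probabilities of different values of $M$, near a value $k\to\infty$, up to a factor $e^{O(k)}$. The usual prior mass argument loses a factor $e^{O(k^2\log k)}$, which is too much to locate $M$ under a Poisson or Cox prior. We gain the precision by using moments as coordinates, so that an unknown volume cancels between numerator and denominator.

\subsection{Related works}

Guha et al.\ (2021) prove consistency for the number of components in well-specified finite mixtures. Cai et al.\ (2021) prove divergence under misspecification, without a rate. Xie and Xu (2020) obtain contraction rates and upper bounds on the posterior tail of $M$ for a family of repulsive priors. We know of no earlier result that identifies the growth of $K_n$, or the positions of the clusters, for the priors considered here.

The nonparametric maximum likelihood estimator is better understood. It can be taken to have at most $n$ atoms by Carath\'eodory's theorem (Lindsay, 1983). For Gaussian kernels it has $O(\log n)$ atoms on the line under subgaussian mixing (Polyanskiy and Wu, 2020), and $O((\log n/\log\log n)^d)$ atoms on a cube (Han et al., 2026). The last two results count critical points of the gradient of the likelihood, which does not constrain a posterior draw.

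We borrow several tools. Moment matching and Gauss quadrature for Gaussian mixtures are developed in Wu and Yang (2020) and Ma et al.\ (2025), and Corollary~\ref{dim}(ii) rests on an approximation lower bound of the kind proved in the latter. The comparison of $\chi^2$ and Hellinger distances is due to Jia et al.\ (2023). The testing argument follows Ghosal et al.\ (2000), and the treatment of superfluous groups is in the spirit of Rousseau and Mengersen (2011).

Mixtures of mixtures appear in Malsiner-Walli et al.\ (2017) and Aragam et al.\ (2020). Zhang et al.\ (2025) prove posterior contraction for nonparametric components of the type considered here, with $L_0$ known. In Theorem~\ref{fix}, $L_0$ is unknown.

\section{Point process priors for the mixing measure}\label{sec:priors}

We write $\Pi$ for the prior, $\mathsf P_0$ and $\E_0$ for probability and expectation under $f_0$, and $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. An event holds \emph{with high posterior probability} if its posterior probability tends to one in $\mathsf P_0$-probability. The constants $c,C>0$ may depend on the model and on $G_0$, and may change from line to line.

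\subsection{Repulsive and attractive processes}

Let $g_N$ be the symmetric density on $\Theta^N$ of the points of $\Phi$, listed in random order, on the event $\{M=N\}$. Thus $\int g_N=\Pi(M=N)$.

\begin{example}[Independent atoms]\label{ex:iid}
Given $M$, the atoms are i.i.d.\ with a density bounded away from $0$ and $\infty$ (Miller and Harrison, 2018; Argiento and De Iorio, 2022). With $\pi_N=\Pi(M=N)$, we assume $\pi_{N+1}/\pi_N\to0$ and $\pi_N\ge\exp(-N^C)$ for large $N$. The usual choice is a Poisson law.
\end{example}

\begin{example}[Gibbs processes]\label{ex:gibbs}
Here $g_N(x)\propto\gamma^N\exp\{-\sum_{i<j}\psi(x_i-x_j)\}/N!$. The potential $\psi\ge0$ is even, bounded, continuous almost everywhere, and bounded away from zero near the origin. This includes the Strauss process.
\end{example}

\begin{example}[Determinantal point processes]\label{ex:dpp}
On $\Theta=[-R,R]$, the power exponential DPP (Lavancier et al., 2015) has Fourier eigenfunctions and eigenvalues $\lambda_j=s\exp(-c_0|j|^\nu)$, $j\in\mathbb Z$. We take $0<s<1$, $c_0>0$ and $\nu>1$; the Gaussian DPP has $\nu=2$. With $\gamma_j=\lambda_j/\{2R(1-\lambda_j)\}$,
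\[
g_N(x)\propto\frac1{N!}\det\Big\{\sum_{j\in\mathbb Z}\gamma_je^{\mathrm i\pi j(x_l-x_{l'})/R}\Big\}_{l,l'\le N}.
\]
\end{example}

In the next two examples $k_\alpha$ is the $\mathcal N(0,\alpha^2I)$ density, $\gamma>0$, and $\omega$ is a measure on $\Theta$ with a density bounded away from $0$ and $\infty$.

\begin{example}[Shot-noise Cox process]\label{ex:sncp}
Parents $\zeta_1,\dots,\zeta_L$ form a Poisson process with intensity $\omega$. Given the parents, $\Phi$ is the superposition of independent Poisson processes on $\Theta$ with intensities $\gamma k_\alpha(\cdot-\zeta_h)$, $h\le L$.
\end{example}

\begin{example}[Normalised shot-noise Cox process]\label{ex:nsncp}
Let $L-1$ be Poisson. Given $L$, let the parents be i.i.d.\ from $\omega/\omega(\Theta)$, and independently let $(\xi_1,\dots,\xi_L)$ be uniform on the simplex. Then $\Phi$ is the superposition of independent Poisson processes on $\Theta$ with intensities $\gamma\xi_hk_\alpha(\cdot-\zeta_h)$, $h\le L$.
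\end{example}

In both cases the atoms with a common parent form a \emph{group}. The number of groups in the data, $L_n$, is the number of parents having an active atom.

\subsection{Background on potential theory}\label{sec:pot}

Let $E\subset\R$ be a finite union of non-degenerate compact intervals. Its \emph{equilibrium measure} $\mu_E$ is the unique minimiser of the energy $\iint\log|x-y|^{-1}\mu(\dd x)\mu(\dd y)$ among probability measures on $E$. The minimum is $-\log\kappa$, where $\kappa>0$ is the capacity of $E$. The measure $\mu_E$ has a density bounded by $C\dist(\cdot,\partial E)^{-1/2}$, and $\int\log|x-z|\,\mu_E(\dd x)\ge\log\kappa$ for every $z$ (Simon, 2011, Chapter 5). We also use the Totik--Widom bound (Widom, 1969; Totik, 2009; Christiansen et al., 2017): for every $j$ there is a monic polynomial $T_j$ of degree $j$ with
\begin{equation}\label{TW}
\sup_E|T_j|\le C\kappa^j .
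\end{equation}

\section{Posterior analysis of the clusters}\label{sec:clusters}

\subsection{Number and location of the clusters}

Let $\Theta=[-R,R]$ and $f(z\mid\theta)=\phi(z-\theta)$, with $\phi$ the standard normal density. We assume the following.
\begin{itemize}
\item[(A)] The support $E$ of $G_0$ is a finite union of non-degenerate closed intervals in $(-R,R)$, and $G_0(\dd\theta)\ge c\,\dist(\theta,\partial E)^\beta\,\dd\theta$ on $E$ for some $\beta\ge0$.
\end{itemize}
No smoothness is required. Finite mixtures of rescaled Beta laws on disjoint intervals are an example.

\begin{theorem}\label{main}
Assume (A), let $H=\mathrm{Gamma}(a,1)$ with $a>0$, and let $\Phi$ be as in any of Examples~\ref{ex:iid}--\ref{ex:nsncp}. For every $\epsilon>0$, the following hold with high posterior probability.
\begin{itemize}
\item[(i)] The numbers of clusters and of components satisfy
\[
(1-\epsilon)\frac{\log n}{2\log\log n}\le K_n\le M\le(1+\epsilon)\frac{\log n}{2\log\log n}.
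\]
\item[(ii)] The empirical distribution of the active atoms, and that of all the atoms, are within Kolmogorov distance $\epsilon$ of $\mu_E$.
\item[(iii)] $d_H^2(f_G,f_0)\le(\log n)^C/n$. For Example~\ref{ex:iid} with a Poisson law, and for Example~\ref{ex:nsncp}, $d_H^2(f_G,f_0)\le C\log n/(n\log\log n)$.
\end{itemize}
\end{theorem}

To first order, then, repulsion changes neither how many clusters there are nor where they are. This is so although $\Pi(M=N)$ decays like $e^{-cN^3}$ for the Gaussian DPP and only like $e^{-(1+o(1))N\log\log N}$ for the SNCP.

The reason is that the data determine about $\log n/\log\log n$ moments of $G_0$. Matching them takes half as many atoms, and the most economical way to do so is Gauss quadrature. Even a Poisson prior is parsimonious enough to force this solution. The clusters are therefore close to quadrature nodes, and their limit law depends on $G_0$ only through its support.

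\begin{example}[One or two subpopulations]\label{ex:two}
If $E=[-1,1]$, the centres follow the arcsine law. They accumulate at the two ends even if $G_0$ is unimodal at zero. If $E=[-t,-s]\cup[s,t]$, each interval receives half of the clusters asymptotically, however unequal the two subpopulations are in size.
\end{example}

\subsection{A bound for arbitrary kernels}

The process $\Phi$ is \emph{locally stable} if
\begin{equation}\label{stable}
(N+1)g_{N+1}(x,y)\le\lambda(y)g_N(x)\quad(N\ge1),\qquad \bar\lambda:=\int\lambda<\infty .
\end{equation}
This holds for Poisson processes, for Gibbs processes with any pair potential $\psi\ge0$, and for Example~\ref{ex:nsncp}. By Fischer's inequality it also holds for every finite DPP with eigenvalues below one.

\begin{theorem}\label{cara}
Let $\Phi$ be locally stable and $H$ exponential. Let $z_1,\dots,z_n$ be any data with positive and finite marginal likelihood. Suppose that a $D$-dimensional space of measurable functions on $\Theta$ contains the constants and functions $u_i$ with $|u_i-f(z_i\mid\cdot)|\le f(z_i\mid\cdot)/(2n)$, $i\le n$. Then, for every integer $r\ge4e^2\bar\lambda+2e(\bar\lambda D)^{1/2}$,
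\[
\Pi(M\ge D+r\mid z_1,\dots,z_n)\le8\cdot2^{-r}.
\]
\end{theorem}

This is a Bayesian form of Carath\'eodory's theorem: $M$ exceeds the numerical rank $D$ of the likelihood by at most $O(\sqrt D)$. For instance, take Gaussian location-scale kernels on a compact parameter set, and data with $|z_i|\le C\sqrt{\log n}$. A Taylor expansion of the exponential gives $D\le(\log n)^C$, whatever generated the data.

\begin{corollary}\label{dim}
Let $f(\cdot\mid\theta)$ be the $\mathcal N(\theta,I_d)$ density.
\begin{itemize}
\item[(i)] For the priors of Theorem~\ref{cara}, $M\le C(\log n/\log\log n)^d$ with high posterior probability.
\item[(ii)] Suppose that $G_0$ dominates a positive multiple of Lebesgue measure on some ball. Take any prior on discrete probability measures on $\Theta$ such that, for some $\delta>0$, $d_H(f_G,f_0)\le n^{-\delta}$ with high posterior probability. Then $K_n\ge c(\log n/\log\log n)^d$ with high posterior probability.
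\end{itemize}
\end{corollary}

So a prior that estimates the density at a polynomial rate saves at most a constant factor in clusters over the Poisson prior. Escaping the trade-off requires a different notion of cluster.

\section{Shot-noise Cox mixtures and the number of groups}\label{sec:groups}

\subsection{Inconsistency of the shot-noise Cox process}

In the next theorem $d$, $H$, the kernel and the law of the data are arbitrary. The kernel may also depend on i.i.d.\ marks, such as component variances.

\begin{theorem}\label{sncp}
Let $\Phi$ be as in Example~\ref{ex:sncp}. If $K_n\to\infty$ in posterior probability, then so does $L_n$. If in addition $M\le CK_n$ with high posterior probability, then $L_n\log M/M\to1$ in posterior probability. In particular, under the assumptions of Theorem~\ref{main},
\[
L_n=(1+o(1))\frac{\log n}{2(\log\log n)^2}
\]
in posterior probability, for every choice of $\alpha$, $\gamma$ and $\omega$.
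\end{theorem}

The cause is that each parent has a Poisson number of offspring with bounded mean. A large number of atoms is then best explained by a large number of parents. Indeed $M/\log M$ is the typical number of blocks in a uniformly random partition of $M$ objects (Harper, 1967).

\subsection{Consistency after normalisation}

In Example~\ref{ex:nsncp} the total intensity no longer grows with $L$, and this turns out to be enough. The true subpopulations are defined at the scale $\alpha$.
\begin{itemize}
\item[(S)] The support of $G_0$ is infinite and lies in the interior of $\Theta$. It is covered by closed balls $B_1,\dots,B_{L_0}$ of diameter $\alpha$ at mutual distance at least $\Delta\alpha$, where $\Delta\ge6$.
\end{itemize}
Inside the balls $G_0$ is arbitrary. The condition does not involve the spread of the kernel, so the subpopulations may overlap heavily in the sample space.

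\begin{theorem}\label{fix}
Let $\Phi$ be as in Example~\ref{ex:nsncp}. Assume (S) and one of the following.
\begin{itemize}
\item[(a)] The kernel is positive and continuous in $\theta$, the map $G\mapsto f_G$ is injective on probability measures on $\Theta$, and $\E_0\sup_\theta|\log f(Z_1\mid\theta)|<\infty$. The law $H$ is supported in an interval $[1,b]$, and $G_0(B_h)\ge4be^{-\Delta^2/8}$ for all $h$.
\item[(b)] The assumptions of Theorem~\ref{main} hold, and $\mu_E(B_h)\ge4e^{-\Delta^2/8}$ for all $h$.
\end{itemize}
Then $L=L_n=L_0$ with high posterior probability, and $d_H(f_G,f_0)\to0$ in posterior probability. Moreover, after relabelling, the restriction of $G$ to the Voronoi cell of the parent $\zeta_h$ converges weakly, in posterior probability, to the restriction of $G_0$ to $B_h$.
\end{theorem}

Hence the weight and the density of each subpopulation are estimated consistently. In case (b) the density converges at the nearly parametric rate of Theorem~\ref{main}(iii), and there is no lower bound on the weights $G_0(B_h)$.

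\begin{example}[Two subpopulations, cont'd]
For $E=[-t,-s]\cup[s,t]$, conditions (S) and (b) hold with $L_0=2$ and $\Delta=6$ whenever $t-s\le\alpha\le s/3$. The normalised SNCP then reports two groups, while the SNCP reports a diverging number.
\end{example}

\section{Discussion and future works}\label{sec:disc}

\subsection{The trade-off between density and cluster estimates}

When a cluster is a single component, the trade-off is unavoidable, and the repulsive priors of Theorem~\ref{main} do not alter it to first order. This does not contradict the gains observed at moderate sample sizes, since the limits are approached on a logarithmic scale. Hard-core priors keep $K_n$ bounded, and by Corollary~\ref{dim} they pay in density estimation. When a cluster is a group, the trade-off can be removed, but the prior should not tie the number of groups to the number of components.

\subsection{Open problems}

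Our results use a compact parameter space. Theorem~\ref{main} is restricted to the line and to a known variance; the constant and the limit law for $d\ge2$ are open. Gaussian location-scale mixtures with general mixing laws are not identifiable. They fall under Theorems~\ref{cara} and~\ref{sncp}, but not under Theorem~\ref{fix}. Theorem~\ref{fix} also needs $\alpha$ to lie between the width of the subpopulations and their separation, and it would be useful to know whether $\alpha$ can be learned.

\section*{References}
{\small\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Aragam, B., C. Dan, E. P. Xing and P. Ravikumar (2020). Identifiability of nonparametric mixture models and Bayes optimal clustering. \emph{Ann. Statist.} 48, 2277--2302.
\item Argiento, R. and M. De Iorio (2022). Is infinity that far? A Bayesian nonparametric perspective of finite mixture models. \emph{Ann. Statist.} 50, 2641--2663.
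\item Beraha, M., R. Argiento, F. Camerlenghi and A. Guglielmi (2023). Bayesian mixture models with repulsive and attractive atoms. arXiv:2302.09034.
\item Cai, D., T. Campbell and T. Broderick (2021). Finite mixture models do not reliably learn the number of components. \emph{Proc. ICML}, 1158--1169.
\item Christiansen, J. S., B. Simon and M. Zinchenko (2017). Asymptotics of Chebyshev polynomials, I: subsets of $\R$. \emph{Invent. Math.} 208, 217--245.
\item Ghosal, S., J. K. Ghosh and A. W. van der Vaart (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
\item Ghosal, S. and A. W. van der Vaart (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.
\item Guha, A., N. Ho and X. Nguyen (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. \emph{Bernoulli} 27, 2159--2188.
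\item Han, Y., Y. Shen and Y. Wu (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.
\item Harper, L. H. (1967). Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.} 38, 410--414.
\item Jia, Z., Y. Polyanskiy and Y. Wu (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. \emph{Proc. COLT}.
\item Lavancier, F., J. M{\o}ller and E. Rubak (2015). Determinantal point process models and statistical inference. \emph{J. R. Stat. Soc. B} 77, 853--877.
\item Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11, 86--94.
\item Ma, Y., Y. Wu and P. Yang (2025). On the best approximation by finite Gaussian mixtures. \emph{IEEE Trans. Inform. Theory} 71.
\item Malsiner-Walli, G., S. Fr\"uhwirth-Schnatter and B. Gr\"un (2017). Identifying mixtures of mixtures using Bayesian estimation. \emph{J. Comput. Graph. Statist.} 26, 285--295.
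\item Miller, J. W. and M. T. Harrison (2018). Mixture models with a prior on the number of components. \emph{J. Amer. Statist. Assoc.} 113, 340--356.
\item Petralia, F., V. Rao and D. Dunson (2012). Repulsive mixtures. \emph{Adv. Neural Inf. Process. Syst.} 25.
\item Polyanskiy, Y. and Y. Wu (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.
\item Rousseau, J. and K. Mengersen (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. \emph{J. R. Stat. Soc. B} 73, 689--710.
\item Simon, B. (2011). \emph{Szeg\H{o}'s Theorem and Its Descendants}. Princeton University Press.
\item Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\item Totik, V. (2009). Chebyshev constants and the inheritance problem. \emph{J. Approx. Theory} 160, 187--201.
\item Widom, H. (1969). Extremal polynomials associated with a system of curves in the complex plane. \emph{Adv. Math.} 3, 127--232.
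\item Wu, Y. and P. Yang (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 1981--2007.
\item Xie, F. and Y. Xu (2020). Bayesian repulsive Gaussian mixture model. \emph{J. Amer. Statist. Assoc.} 115, 187--203.
\item Xu, Y., P. M\"uller and D. Telesca (2016). Bayesian inference for latent biologic structure with determinantal point processes (DPP). \emph{Biometrics} 72, 955--964.
\item Zhang, Y., Y. Wei, A. Guha and X. Nguyen (2025). A Bayesian approach to learning mixtures of nonparametric components. arXiv:2512.12988.
\end{list}}

\appendix

\section{Preparatory lemmas}

\begin{lemma}\label{active}
Suppose that $\varrho(z):=\inf_\theta f(z\mid\theta)/\sup_\theta f(z\mid\theta)>0$ for all $z$, and let $N\le n^{1/4}$. On events of $\mathsf P_0$-probability tending to one, $\Pi(K_n<N\mid G,Z)\to0$ uniformly over discrete $G$ such that $G(S^c)\ge n^{-1/2}$ for every set $S$ with fewer than $N$ points.
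\end{lemma}
\begin{proof}
With probability tending to one, at least $cn$ observations have $\varrho(Z_i)\ge c$. Given $G$ and $Z$, their allocations are independent, and each falls in a set $A$ with probability at least $cG(A)$. Reveal them in turn. While fewer than $N$ atoms are active, each activates a new atom with probability at least $cn^{-1/2}$. Finally, $\mathsf P\{\mathrm{Bin}(\lceil cn\rceil,cn^{-1/2})<n^{1/4}\}\to0$.
\end{proof}

The rest of this appendix and the next one are in the setting of Theorem~\ref{main}. Let $P_j$ be the monic orthogonal polynomials of $G_0$, and put $\sigma_j^2=\int P_j^2\,\dd G_0$ and $p_j=P_j/\sigma_j$. Recall that $P_j$ minimises the $L^2(G_0)$ norm among monic polynomials of degree $j$. Let $\cU$ be the set of probability measures $\bar G$ with $G_0/2\le\bar G\le3G_0/2$.

We use some classical facts (Szeg\H{o}, 1975). A positive measure with $j$ atoms is determined, among such measures, by its moments of order less than $2j$. Each $\bar G\in\cU$ shares these moments with a $j$-atomic measure, its \emph{Gauss rule}. The nodes are the zeros of the $j$-th orthogonal polynomial of $\bar G$. They lie in the convex hull of $E$, with at most one in each gap of $E$. Let $\cX_j$ be the set of all these node vectors, as $\bar G$ ranges over $\cU$.

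Write $V(x)=\prod_{i<l}|x_i-x_l|$ and $\cH_j(G)=\det\{\int\theta^{i+l}\dd G\}_{0\le i,l<j}$. This determinant is the product of the squared norms of the first $j$ monic orthogonal polynomials of $G$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\cH_j\Big(\sum_iw_i\delta_{x_i}\Big)=\sum_{|I|=j}V(x_I)^2\prod_{i\in I}w_i .
\end{equation}

\begin{lemma}\label{gauss}
Let $j\ge1$, and let $\sum_{i\le j}w_i\delta_{x_i}$, $x_1<\dots<x_j$, be the Gauss rule of $\bar G\in\cU$. Uniformly in $\bar G$:
\begin{itemize}
\item[(i)] $c\kappa^j\le\sigma_j\le C\kappa^j$ and $\sup_E|p_j|\le Cj^{\beta+1}$;
\item[(ii)] $\cH_j(\bar G)=V(x)^2\prod_iw_i=\kappa^{j(j-1)}e^{O(j)}$ and $\prod_iw_i\ge(Cj)^{-j}$;
\item[(iii)] $j^{-1}\sum_i\delta_{x_i}\to\mu_E$ weakly as $j\to\infty$;
\item[(iv)] a probability measure $G$ with the same moments of order less than $2j$ as $\bar G$ charges every interval $[x_i,x_{i+1})$.
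\end{itemize}
\end{lemma}
\begin{proof}
(i) The upper bound on $\sigma_j$ follows from \eqref{TW}. By (A), $G_0\ge u\mu_E$ with $u=c\dist(\cdot,\partial E)^{\beta+1/2}$, and $\log u$ is $\mu_E$-integrable. Jensen's inequality gives
\[
\sigma_j^2\ge\exp\int(\log u+2\log|P_j|)\,\dd\mu_E\ge c\kappa^{2j}.
\]
By Markov's polynomial inequality, $|p_j|\ge\frac12\sup_E|p_j|$ on a subinterval of $E$ of length $cj^{-2}$. This interval has $G_0$-mass at least $cj^{-2\beta-2}$, which gives the bound on $p_j$.

(ii) The squared norms for $\bar G$ are within a factor two of the $\sigma_i^2$, so the first claim follows from (i) and \eqref{CB}. Let $x'$ consist of the $j'=j-O(1)$ nodes in $E$. Then $V(x)\le C^jV(x')$ and $V(x')=|\det\{T_{l-1}(x_i')\}_{i,l\le j'}|$. Hadamard's inequality and \eqref{TW} give $V(x)^2\le(Cj)^j\kappa^{j(j-1)}$, and the second claim follows.

(iii) Any weak limit is supported on $E$. By (ii), $V(x)^2\ge\kappa^{j(j-1)}e^{-Cj}$. Truncating the logarithmic kernel and passing to the limit shows that the limit has energy at most $-\log\kappa$. It is therefore $\mu_E$.

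(iv) The polynomial $q=\prod_l(\theta-x_l)^2/\{(\theta-x_i)(\theta-x_{i+1})\}$ has degree $2j-2$ and vanishes at all nodes, so $\int q\,\dd G=0$. Outside $(x_i,x_{i+1})$ it is positive except at the nodes. So either $G$ charges $(x_i,x_{i+1})$, or it is supported on the nodes and equals the Gauss rule.
\end{proof}

For a finite signed measure $\eta$ on $\Theta$, define the Hilbert norm $\|\eta\|^2=\int f_\eta^2/f_0$. Note that $d_H(f_G,f_0)\le\|G-G_0\|$. Part (iii) below is due to Jia et al.\ (2023); we include the short univariate proof.

\begin{lemma}\label{norm}
Let $q$ be monic of degree $j$ with all its roots in $\Theta$.
\begin{itemize}
\item[(i)] $|\int q\,\dd\eta|\le\sqrt{j!}\,e^{2R\sqrt j}\,\|\eta\|$.
\item[(ii)] If $\eta$ annihilates all polynomials of degree less than $j$, then $\|\eta\|\le Ce^{2R\sqrt j}\int|q|\,\dd|\eta|/\sqrt{j!}$.
\item[(iii)] $\int(f_G-f_{G'})^2/f_{G'}\le Cd_H^2(f_G,f_{G'})$ for all probability measures $G,G'$ on $\Theta$.
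\end{itemize}
\end{lemma}
\begin{proof}
Let $Q$ be obtained from $q$ by replacing each $\theta^i$ with the Hermite polynomial $\mathrm{He}_i$, and let $W\sim\mathcal N(0,1)$. Then $Q(\theta+W)=\sum_iq^{(i)}(\theta)\mathrm{He}_i(W)/i!$, so $\E Q(\theta+W)=q(\theta)$. If $\theta$ is within $2R$ of all the roots, then $|q^{(j-s)}(\theta)|\le j!(2R)^s/s!$. Hence
\begin{equation}\label{herm}
\E Q(\theta+W)^2=\sum_i\frac{q^{(i)}(\theta)^2}{i!}\le j!\sum_s\frac{(4R^2j)^s}{(s!)^2}\le j!\,e^{4R\sqrt j}.
\end{equation}
Since $\int q\,\dd\eta=\int Qf_\eta$, the Cauchy--Schwarz inequality gives (i).

(ii) Interpolate $\theta\mapsto\phi(z-\theta)$ at the roots of $q$, with multiplicity. By the Hermite--Genocchi formula, the remainder is $q(\theta)/j!$ times an average of $(\mathrm{He}_j\phi)(z-t)$ over $t\in\Theta$, with weights free of $z$. By Minkowski's inequality it suffices to bound $\int(\mathrm{He}_j\phi)^2(z-t)/f_0(z)\,\dd z$. We have $1/f_0(z)\le\int G_0(\dd\theta)/\phi(z-\theta)$ and
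\[
\int\frac{(\mathrm{He}_j\phi)^2(z-t)}{\phi(z-\theta)}\,\dd z=e^{(t-\theta)^2}\,\E\,\mathrm{He}_j(t-\theta+W)^2\le e^{4R^2}j!\,e^{4R\sqrt j},
\]
by \eqref{herm} applied to the monomial of degree $j$.

(iii) Put $f=f_G$ and $g=f_{G'}$. The derivatives of $\log f$ and $\log g$ lie in $[-z-R,-z+R]$. So $\log(f/g)$ is $2R$-Lipschitz, and $f/g\le C_1$ on $[-3R-1,3R+1]$ for some $C_1\ge1$. Let $(z_-,z_+)$ be the maximal interval containing this one on which $f/g<2e^{2R}C_1$. There $(f-g)^2/g\le C(\sqrt f-\sqrt g)^2$. If $z_+<\infty$, then $2\le f/g\le C$ on $[z_+-1,z_+]$. The function $F=f^2/g+g$ dominates $(f-g)^2/g$, and $(\log F)'\le3R-z$. Therefore
\[
\int_{z_+}^\infty F\le F(z_+)\le\int_{z_+-1}^{z_+}F\le C\int_{z_+-1}^{z_+}(\sqrt f-\sqrt g)^2 .
\]
The left tail is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Moment coordinates}

Put $s_j=\kappa^j/\sqrt{j!}$, a unimodal sequence, and let $m$ be the least $j$ with $ns_j^2\le1$. Then $m\sim\log n/\log\log n$ and $\kappa^2/m<ns_m^2\le1$. Set
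\[
A=2R+1,\qquad r=\lceil A\sqrt m/\log m\rceil,\qquad\ell=\lfloor m/2\rfloor-r,\qquad k=\lfloor m/2\rfloor+r .
\]
Since $s_{j-1}/s_j=\sqrt j/\kappa$,
\begin{equation}\label{scales}
\sqrt n\,s_{2\ell}=e^{(A+o(1))\sqrt m},\qquad\sqrt n\,s_{2k}=e^{-(A+o(1))\sqrt m}.
\end{equation}
Thus the data determine the moments below order $2\ell$, and carry almost no information beyond order $2k$.

Let $\varepsilon_n=\sqrt{m/n}$. Let $\cG_t$ be the set of all probability measures $G$ on $\Theta$ with $\|G-G_0\|\le t\varepsilon_n$; it is convex and weakly compact. Define $v_j(G)=\int p_j\,\dd G$ and
\[
v'=(v_1,\dots,v_{2\ell-1}),\qquad v''=(v_{2\ell},\dots,v_{2k-1}),\qquad v=(v',v''),\qquad B=v'(\cG_1)\subset\R^{2\ell-1}.
\]
Lemma~\ref{norm} with $q=P_j$ and Lemma~\ref{gauss}(i) give, for $j\ge1$,
\begin{equation}\label{vj}
|v_j(G)|\le Ce^{2R\sqrt j}s_j^{-1}\|G-G_0\|,\qquad\|p_jG_0\|\le Ce^{2R\sqrt j}s_j .
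\end{equation}
Let $T$ be a fixed integer power of $m$, chosen later. By \eqref{scales} and \eqref{vj},
\begin{equation}\label{small}
|v_j(G)|\le e^{-\sqrt m/2}\qquad(G\in\cG_T,\ 1\le j<2\ell)
\end{equation}
for large $n$. By Lemma~\ref{gauss}(i), the measure $\{1+\sum_{1\le j<2\ell}v_j(G)p_j\}G_0$ then belongs to $\cU$. Consequently,
\begin{equation}\label{match}
\text{every $G\in\cG_T$ has the same moments of order less than $2\ell$ as some $\bar G\in\cU$.}
\end{equation}
In particular $\cH_\ell(G)>0$, so $G$ has at least $\ell$ support points.

We need one Jacobian. For measures $\sum_{i\le j}w_i\delta_{x_i}$ of fixed total mass, the map to the moments of orders $1,\dots,2j-1$ has the confluent Vandermonde Jacobian $V(x)^4\prod w_i$. So the map to $(v_1,\dots,v_{2j-1})$, which is one-to-one up to the $j!$ labellings, has Jacobian
\begin{equation}\label{jac}
J_j=\frac{V(x)^4\prod_iw_i}{\sigma_1\cdots\sigma_{2j-1}}=\frac{e^{O(j)}}{\prod_iw_i}\left(\frac{V(x)^2\prod_iw_i}{\kappa^{j(j-1)}}\right)^2 .
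\end{equation}
On $\{M=N\}$ the prior density of $(x,w)$ is $g_N(x)\Gamma(Na)\Gamma(a)^{-N}\prod w_i^{a-1}$. Let $\bar g_N$ be the supremum of $g_N$ over the supports of $N$-atomic elements of $\cG_T$, and let $\underline g_k=\inf_{\cX_k}g_k$.

\subsection{Two-sided bounds on the prior mass}

\begin{lemma}\label{upper}
For $N\ge\ell$ and $1\le t\le T$, $\ \Pi(M=N,\,G\in\cG_t)\le C^N\,\ell!\,\bar g_N\,t^{m}\vol(B)$.
\end{lemma}
\begin{proof}
By \eqref{match}, \eqref{CB} and Lemma~\ref{gauss}(ii), some set $I$ of $\ell$ atoms satisfies $V(x_I)^2\prod_Iw_i\ge C^{-N}\kappa^{\ell(\ell-1)}$. At the cost of a factor $2^N$, take $I=\{1,\dots,\ell\}$. Fix the other atoms and weights, and change variables from $(x_I,w_I)$ to $v'(G)$. By convexity, $v'(G)\in tB$. By \eqref{jac} and the arithmetic--geometric mean inequality,
\[
J_\ell^{-1}\prod_Iw_i^{a-1}\le C^N\prod_Iw_i^a\le C^N\ell^{-a\ell}.
\]
The integral over the other atoms and weights is at most $\{2R\,\Gamma(a)\}^{N-\ell}/\Gamma((N-\ell)a+1)$. Finally, $\Gamma(Na)\le C^N\ell^{a\ell}\,\Gamma((N-\ell)a+1)$ by Stirling's formula.
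\end{proof}

\begin{lemma}\label{lower}
$\Pi(\cG_3)\ge e^{-Cm}\,k!\,\underline g_k\vol(B)$, and $\vol(B)\ge n^{-m}$.
\end{lemma}
\begin{proof}
Put $\tau=e^{-2A\sqrt m}$. By \eqref{scales} and \eqref{vj}, the $4r$ coordinates of $v''$ are bounded by $e^{C\sqrt m}$ on $\cG_1$. So $v''(\cG_1)$ is covered by $e^{O(r\sqrt m)}\le e^{Cm}$ closed cubes of side $\tau$. For one of these cubes, the set $\mathcal C$ of $G\in\cG_1$ with $v''(G)$ in the cube satisfies $\vol v'(\mathcal C)\ge e^{-Cm}\vol(B)$. Fix $G_*\in\mathcal C$ and define the compact set
\[
\mathcal W=\{v(G)-v(G_*)+(0,y):\ G\in\mathcal C,\ y\in[0,\tau]^{4r}\}\subset\R^{2k-1}.
\]
By Fubini's theorem, $\vol(\mathcal W)\ge\tau^{4r}\vol v'(\mathcal C)\ge e^{-Cm}\vol(B)$.

Take $u\in\mathcal W$, arising from $G$ and $y=(y_j)_{2\ell\le j<2k}$. By \eqref{small} and the choice of $\mathcal C$, all coordinates of $u$ are at most $2e^{-\sqrt m/2}$ in absolute value. Hence $(1+\sum u_jp_j)G_0\in\cU$. Let $G'$ be its $k$-point Gauss rule, so that $v(G')=u$. We claim that $G'\in\cG_3$.

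Let $\eta_y=\sum_jy_jp_jG_0$. By \eqref{scales} and \eqref{vj}, $\|\eta_y\|=o(\varepsilon_n)$. The signed measure
\[
\eta=G'-G_0-(G-G_*)-\eta_y
\]
annihilates all polynomials of degree less than $2k$. Each of $G',G,G_*$ shares its moments of order less than $2\ell$ with an element of $\cU$, and $|\eta_y|\le G_0/2$. Hence $\int P_{\ell-1}^2\,\dd|\eta|\le6\sigma_{\ell-1}^2$. Apply Lemma~\ref{norm}(ii) with $q=P_{\ell-1}^2\theta^{4r+2}$, which has degree $2k$. It gives
\[
\|\eta\|\le s_{2k}\,e^{2R\sqrt{2k}+O(r)}=o(\varepsilon_n).
\]
Since $\|G-G_*\|\le2\varepsilon_n$, the claim follows.

Therefore $\Pi(\cG_3)\ge\Pi(M=k,\,v\in\mathcal W)$. Change variables to $v$. At each Gauss rule $G'$, \eqref{jac} and Lemma~\ref{gauss}(ii) give
\[
\frac{\Gamma(ka)}{\Gamma(a)^k}\,J_k^{-1}\prod_iw_i^{a-1}\ge C^{-k}k^{ak}\prod_iw_i^a\ge C^{-k}.
\]
Counting the $k!$ labellings proves the first bound. For the second, \eqref{vj} shows that $(1+\sum_{1\le j<2\ell}u_jp_j)G_0\in\cG_1$ whenever all $|u_j|\le1/n$.
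\end{proof}

\subsection{From the prior to the posterior}

\begin{lemma}\label{test}
If $\Pi(\cG_3)>0$, there are statistics $\chi_n\in[0,1]$ with $\E_0\chi_n\to1$ such that, for every measurable set $\mathcal A$,
\[
\E_0[\chi_n\Pi(\mathcal A\mid Z)]\le\frac{e^{Cm}}{\Pi(\cG_3)}\int_{\mathcal A}e^{-cn\|G-G_0\|^2}\,\Pi(\dd G).
\]
\end{lemma}
\begin{proof}
Let $\Lambda(G)=\prod_i(f_G/f_0)(Z_i)$. By Lemma~\ref{norm}(iii), $\E_0\Lambda(G)^{-1}=(\int f_0^2/f_G)^n\le e^{Cm}$ on $\cG_3$. By the inequalities of Jensen and Markov, $\int\Lambda\,\dd\Pi\ge e^{-(C+1)m}\Pi(\cG_3)$ on an event $\Omega_n$ of probability at least $1-e^{-m}$.

Fix $2m$ distinct points of $\Theta$. Each $G$ shares its moments of order less than $2m$ with a signed measure on these points. Apply Lemma~\ref{norm}(ii) with $q$ vanishing on them. It shows that $G$ is within $n^{-1+o(1)}=o(\varepsilon_n)$ of a fixed space of dimension $2m$. So for each $j\ge1$, the shell $\{j\varepsilon_n\le\|G-G_0\|<(j+1)\varepsilon_n\}$ is covered by $e^{Cm}$ balls of radius $j\varepsilon_n/2$ centred in the shell.

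The probability measures in such a ball give a convex set of densities. By Lemma~\ref{norm}(iii), it is at Hellinger distance at least $cj\varepsilon_n$ from $f_0$. A convex set at distance $\delta$ can be tested against $f_0$ with both errors at most $e^{-n\delta^2/2}$ (Ghosal and van der Vaart, 2017, Appendix D). Let $\varphi_n$ be the maximum of these tests over the shells with $j\ge j_0$. If $j_0$ is a large constant, then $\E_0\varphi_n\to0$. Moreover $\E_0[(1-\varphi_n)\Lambda(G)]\le e^{Cm-cn\|G-G_0\|^2}$ for all $G$, the bound being trivial when $\|G-G_0\|<j_0\varepsilon_n$. Take $\chi_n=(1-\varphi_n)1_{\Omega_n}$.
\end{proof}

We verify in Appendix~\ref{verify} that all the priors satisfy
\begin{equation}\label{P}
\underline g_k\ge\exp(-k^{C}),\qquad\sum_{N\ge(1+\epsilon)k}C_1^N\,\bar g_N/\underline g_k\to0\quad\text{for all }\epsilon,C_1>0 .
\end{equation}
By the first bound and Lemma~\ref{lower}, $\Pi(\cG_3)\ge\exp(-m^{C})$. Choosing $T$ to be a large power of $m$, Lemma~\ref{test} shows that $G\in\cG_T$ with high posterior probability. This is the first claim of (iii).

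Now split $\cG_T$ into shells and apply Lemma~\ref{upper} to each, using $\sum_{j\ge1}j^me^{-cm(j-1)^2}\le C^m$. In the bound of Lemma~\ref{test}, $\vol(B)$ cancels by Lemma~\ref{lower}. For $N\ge\ell$ and $t\ge0$ we obtain
\begin{equation}\label{master}
\E_0\big[\chi_n\Pi\big(M=N,\ t\varepsilon_n\le\|G-G_0\|\le T\varepsilon_n\mid Z\big)\big]\le C^Ne^{-cmt^2}\,\bar g_N/\underline g_k .
\end{equation}

With $t=0$, \eqref{P} gives $M\le(1+\epsilon)k$ with high posterior probability. Next let $G\in\cG_T$, let $S\subset\Theta$ have $j<\ell$ points, and put $q=\prod_{s\in S}(\theta-s)$. By \eqref{match},
\[
\sigma_j^2/2\le\int q^2\,\dd G\le(2R)^{2j}G(S^c).
\]
So $G(S^c)\ge e^{-Cm}\ge n^{-1/2}$, and Lemma~\ref{active} gives $K_n\ge\ell$. Since $\ell\sim k\sim m/2$, this proves (i).

By \eqref{match} and Lemma~\ref{gauss}(iv), some $\ell-1$ atoms of $G$ interlace a vector in $\cX_\ell$. By Lemma~\ref{gauss}(iii), their empirical law tends to $\mu_E$, which is continuous. These atoms, and likewise the active atoms, make up all but a fraction $O(\epsilon)$ of the $M$ atoms. This proves (ii).

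In the two cases named in (iii), $g_N=e^{O(N)}/N!$. Then the sum of \eqref{master} over $N\ge\ell$ is at most $e^{Cm-cmt^2}k!/\ell!\le e^{Cm-cmt^2}$. This tends to zero for a large constant $t$, which completes the proof of (iii).

\subsection{Verification of \eqref{P} for the examples}\label{verify}

\paragraph{Independent atoms and Cox processes.} Suppose that $g_N=e^{O(N)}\pi_N$ uniformly on $\Theta^N$, for a sequence with $\pi_{N+1}/\pi_N\to0$ and $\pi_N\ge\exp(-N^C)$. Then $\pi_N/\pi_k\le\delta_k^{N-k}$ with $\delta_k\to0$, and \eqref{P} follows. This covers Example~\ref{ex:iid}.

A Cox process with random intensity $\lambda$ has $N!\,g_N(x)=\E[e^{-\int\lambda}\prod_i\lambda(x_i)]$. In Example~\ref{ex:nsncp}, $c\le\lambda\le C$, so we may take $\pi_N=1/N!$. In Example~\ref{ex:sncp}, $cL\le\lambda\le CL$ with $L$ Poisson. For fixed $b>0$,
\[
\sum_Lb^LL^N/L!=e^{O(N)}(N/\log N)^N .
\]
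The lower bound is the term $L=\lceil N/\log N\rceil$. The upper bound follows from $L^N\le(N/t)^Ne^{tL}$ with $t=\log N$. So we may take $\pi_N=\{\log(N+2)\}^{-N}$.

\paragraph{Gibbs processes.} Clearly $\underline g_k\ge e^{-Ck^2}$. By Lemma~\ref{gauss}(iii), the energy $\sum_{i<j}\psi(x_i-x_j)$ equals $\frac12k^2\iint\psi(x-y)\mu_E(\dd x)\mu_E(\dd y)+o(k^2)$, uniformly on $\cX_k$. The same formula holds for the $\ell-1$ interlacing atoms of an $N$-atomic $G\in\cG_T$. Its remaining atoms number more than $N-k$. By the pigeonhole principle they add at least $c(N-k)^2$ to the energy when $N-k$ is large. Thus $\bar g_N/\underline g_k\le\exp\{CN+o(k^2)-c(N-k)^2\}$, which gives \eqref{P}.

\paragraph{Determinantal processes.} Let $\gamma_{(1)}\ge\gamma_{(2)}\ge\cdots$ be the ordered $\gamma_j$. Then $\sum_{j\ge i}\gamma_{(j)}\le C\gamma_{(i)}$, and $-\log\gamma_{(i)}$ is of order $i^\nu$. By the Cauchy--Binet formula,
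\[
N!\,g_N(x)\propto\sum_{|I|=N}\big|\det\{e^{\mathrm i\pi jx_l/R}\}_{j\in I,\,l\le N}\big|^2\prod_{j\in I}\gamma_j .
\]
Each squared determinant is at most $N^N$, so
\[
\bar g_N\le C^N\prod_{i\le N}\sum_{j\ge i}\gamma_{(j)}\le C^N\prod_{i\le N}\gamma_{(i)}.
\]
For $\underline g_k$, keep only the set $I$ of $k$ consecutive integers with the largest $\gamma_j$. Its determinant is a Vandermonde determinant on the unit circle. As the nodes stay away from $\pm R$, its modulus is at least $c^{k^2}V(x)$, and $V(x)\ge e^{-Ck^2}$ by Lemma~\ref{gauss}(ii). Hence $\underline g_k\ge e^{-Ck^2}\prod_{i\le k}\gamma_{(i)}$. For $N\ge(1+\epsilon)k$ it follows that $\bar g_N/\underline g_k\le\exp(CN+Ck^2-c_\epsilon N^{1+\nu})$. Since $\nu>1$, \eqref{P} holds. \qed

\section{Proofs of Theorem~\ref{cara} and Corollary~\ref{dim}}

\begin{lemma}\label{simplex}
Let $a_1,\dots,a_N$ span $\R^j$ and have first coordinate $1$. For $I\subset\{1,\dots,N\}$, let $Y_I=\sum_{i\in I}w_ia_i$ with $(w_i)_{i\in I}$ uniform on the simplex. Then for every measurable $F\ge0$,
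\[
\E F(Y_{\{1,\dots,N\}})\le\binom{N-1}{j-1}\sum_{|I|=j}\E F(Y_I).
\]
\end{lemma}
\begin{proof}
Take densities on the hyperplane where the first coordinate is $1$. Let $I$ index a basis, with matrix $A_I$. The density of $Y_I$ is $(j-1)!/|\det A_I|$ on the convex hull of $(a_i)_{i\in I}$. For $Y=Y_{\{1,\dots,N\}}$, change variables from $w$ to $(Y,w_{I^c})$. Since $w_{I^c}$ ranges in a set of volume at most $1/(N-j)!$, the density of $Y$ is almost everywhere at most $(N-1)!/\{(N-j)!\,|\det A_I|\}$. This holds for every basis $I$. By Carath\'eodory's theorem, every value of $Y$ lies in the convex hull of some basis. Comparing the two densities for that basis proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cara}]
The function $F(G)=\prod_i\int u_i\,\dd G$ is within a factor two of the likelihood. Let $F_N=\int_{\{M=N\}}F\,\dd\Pi$. Given the atoms, the weights are uniform on the simplex, and $F$ depends only on $\sum_iw_ia_i$, where $a_i$ is evaluation at $x_i$ on the given function space. These functionals span a space of some dimension $j\le D$, and each maps the constant function to $1$. Apply Lemma~\ref{simplex}. By \eqref{stable}, $g_N(x)\le(j!/N!)\,g_j(x_I)\prod_{i\notin I}\lambda(x_i)$. Hence, for $N>D$,
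\[
F_N\le\sum_{j=1}^D\binom{N-1}{j-1}\frac{\bar\lambda^{N-j}}{(N-j)!}\,F_j .
\]
Let $N\ge D+r$ and $s=N-j\ge r$. The coefficient of $F_j$ is at most
\[
\frac{(\bar\lambda N)^s}{(s!)^2}\le\Big\{\frac{e^2\bar\lambda(s+D)}{s^2}\Big\}^s\le2^{-s}\le2^{D-N}.
\]
So $\Pi(M=N\mid z_1,\dots,z_n)\le4\cdot2^{D-N}$, and we sum over $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dim}]
(i) Let $R=\max_\Theta|\theta|$. With probability tending to one, all $|Z_i|\le\sqrt{3\log n}$. The kernel is proportional to $e^{-|\theta|^2/2}e^{z\cdot\theta}$. Replace $e^{z\cdot\theta}$ by its Taylor polynomial of degree less than $j=\lceil3\log n/\log\log n\rceil$. The relative error is at most $e^{2R|z|}(R|z|)^j/j!\le n^{-3/2+o(1)}$. So Theorem~\ref{cara} applies with $D\le1+j^d$.

(ii) We may assume $\delta\le1$. Let $j=\lfloor\delta\log n/(2\log\log n)\rfloor$, and let $S$ have fewer than $\binom{j+d}d$ points. Some non-zero polynomial $q$ of degree at most $j$ vanishes on $S$; normalise it by $\int q^2\dd G_0=1$. For such polynomials the $L^2$ norm on a fixed ball and the $\ell^1$ norm of the coefficients are equivalent up to $C^j$. So the coefficients of $q^2$ have $\ell^1$ norm at most $C^j$.

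Replace the monomials of $q^2$ by products of Hermite polynomials to obtain $Q$. By \eqref{herm}, $\int Q^2(f_G+f_0)\le C^j(2j)!$. If $d_H(f_G,f_0)\le n^{-\delta}$, the Cauchy--Schwarz inequality gives
\[
\Big|\int q^2\,\dd(G-G_0)\Big|=\Big|\int Q\,(f_G-f_0)\Big|\le(Cj)^jn^{-\delta}\to0 .
\]
Thus $1/2\le\int q^2\dd G\le C^jG(S^c)$, so $G(S^c)\ge n^{-1/2}$. Lemma~\ref{active} concludes the proof.
\end{proof}

\section{Proofs for the shot-noise Cox processes}

Given $\Phi$, the parents and the group labels are independent of the jumps, marks, allocations and data. We therefore condition on $\Phi=\{x_1,\dots,x_M\}$. For a probability measure $\rho$ on $\Theta$, put
\[
\cL(\rho)=\sum_{i=1}^M\log(k_\alpha*\rho)(x_i),
\]
and let $\hat\rho$ be a maximiser. Note that $k_\alpha$ is Lipschitz and bounded away from $0$ and $\infty$ on $\Theta-\Theta$.

\subsection{Proof of Theorem~\ref{sncp}}

Let $\tilde\omega(\dd\zeta)=\exp\{-\gamma\int_\Theta k_\alpha(x-\zeta)\dd x\}\,\omega(\dd\zeta)$. The conditional probability of $L$ parents is proportional to
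\[
I_L=\frac{L^M}{L!}\int\exp\cL\Big(\frac1L\sum_h\delta_{\zeta_h}\Big)\prod_h\tilde\omega(\dd\zeta_h)\le\frac{C^LL^M}{L!}e^{\cL(\hat\rho)}.
\]
For a lower bound, partition $\Theta$ into finitely many cells of positive volume and diameter at most $\delta$. Place $\lfloor L\hat\rho(\text{cell})\rfloor$ specified parents in each cell, and the rest anywhere. For $L\ge L(\delta)$ this gives $\cL\ge\cL(\hat\rho)-C\delta M$, on a set of measure at least $c_\delta^L$. Let $L_*=\lfloor M/\log M\rfloor$. Since $\delta$ is arbitrary and $\log L_*!\sim M$,
\[
\log I_{L_*}\ge\cL(\hat\rho)+M\log L_*-M-o(M)
\]
uniformly in the atoms. For $L=tL_*$ it follows that
\[
\log(I_L/I_{L_*})\le M\log t+M-L\log L+CL+o(M).
\]
If $t<1/\log M$, this is at most $M(2-\log\log M)$. Otherwise it is at most $M\{\log t+1-t+o(1+t)\}$, which is below $-c_\epsilon(1+t)M$ when $|t-1|>\epsilon$. Summing over $L$ shows that $L/L_*\to1$ in conditional probability as $M\to\infty$, uniformly in the atoms.

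Given the parents, the atoms choose their parents independently, and each choice has probability between $c/L$ and $C/L$. Any $j$ given active atoms have distinct parents with probability at least $1-Cj^2/L$. So $K_n\to\infty$ implies $L_n\to\infty$. The expected fraction of parents with no active atom is at most $e^{-cK_n/L}$, which tends to zero if $M\le CK_n$. The last claim follows from Theorem~\ref{main}(i). \qed

\subsection{Proof of Theorem~\ref{fix}}

Rescale so that $\alpha=1$, and write $k(x)=e^{-|x|^2/2}$; the normalising constant plays no role. Let $U_h=\{\zeta:\dist(\zeta,B_h)<1\}$. Call a probability measure $\mu$ \emph{admissible} if its support lies in $\bigcup_hB_h$ and in the interior of $\Theta$, and $\mu(B_h)\ge4e^{-\Delta^2/8}$ for all $h$. In that case $L_0\le e^{\Delta^2/8}/4$.

We use the first-order condition of Lindsay (1983). If $\rho$ maximises $\int\log(k*\rho)\,\dd\mu$ over probability measures on $\Theta$, then the gradient function
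\[
D(\zeta)=\int\frac{k(x-\zeta)}{(k*\rho)(x)}\,\mu(\dd x)
\]
is at most $1$ on $\Theta$, and equals $1$ on the support of $\rho$.

\begin{lemma}\label{proj}
If $\mu$ is admissible, the maximiser is unique and has the form $\rho^*=\sum_{h\le L_0}\xi_h^*\delta_{\zeta_h^*}$, with $\xi_h^*>0$ and $\zeta_h^*\in U_h$ interior to $\Theta$. The function $D$ equals $1$ only at the $\zeta_h^*$, where its Hessian is negative definite. The functions $k(\cdot-\zeta_h^*)$ are linearly independent in $L^2(\mu)$.
\end{lemma}
\begin{proof}
By strict concavity, $\mu'=\mu/(k*\rho^*)$ and $D=k*\mu'$ do not depend on the choice of maximiser. Projecting $\zeta$ on the convex hull of the support of $\mu$ increases $D$. So $D\le1$ on $\R^d$, and the points where $D=1$ are interior to $\Theta$. Evaluating $D$ at the centre $b_h$ of $B_h$ gives $\mu'(B_h)\le e^{1/8}$. Any point is at distance less than $\Delta/2$ from at most one ball. Hence, outside $\bigcup_hU_h$,
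\[
D\le e^{1/8}\big(e^{-1/2}+L_0e^{-\Delta^2/8}\big)\le e^{1/8}(e^{-1/2}+1/4)<1 .
\]
If $\rho^*(U_h)=0$, then $k*\rho^*\le e^{-(\Delta-1)^2/2}$ on $B_h$. This gives $\mu(B_h)\le e^{1/8-(\Delta-1)^2/2}$, contrary to admissibility. So $\rho^*$ charges every $U_h$.

Let $\zeta\in U_h$. The other balls contribute to $D(\zeta)$, and to $\int|x-b_h|^2k(x-\zeta)\mu'(\dd x)$, at most
\[
e^{1/8}L_0(\Delta+1/2)^2e^{-(\Delta-1)^2/2}\le0.01,
\]
since $\Delta\ge6$. As $D=1$ somewhere in $U_h$, we get $\mu'(B_h)\ge0.99$, and so $D\ge0.99e^{-2}>0.1$ on $U_h$. The Hessian of $\log D$ at $\zeta$ is $\Sigma-I$, where $\Sigma$ is the covariance matrix of the law proportional to $k(x-\zeta)\mu'(\dd x)$. By the bounds above, $\Sigma\preceq(1/4+0.1)I$. So $\log D$ is strongly concave on the convex set $U_h$, and has a single maximum $\zeta_h^*$ there.

On $B_h$ we have $k(\cdot-\zeta_h^*)\ge e^{-2}$, while the other functions sum to at most $0.01$. This diagonal dominance gives linear independence, and hence uniqueness of the weights.
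\end{proof}

\begin{lemma}\label{laplace}
Let $M\to\infty$ along configurations whose empirical measures converge weakly to an admissible $\mu$. In Example~\ref{ex:nsncp}, the following event has conditional probability tending to one: $L=L_0$, and each $U_h$ contains one parent, of weight at least $\min_h\xi_h^*/3$.
\end{lemma}
\begin{proof}
By uniqueness, $\hat\rho\to\rho^*$ weakly. So the gradient function $D_M$ of the empirical measure tends to $D$ uniformly, together with two derivatives. By Lemma~\ref{proj}, for large $M$ we have $\hat\rho=\sum_{h\le L_0}\hat\xi_h\delta_{\hat\zeta_h}$ with $(\hat\xi,\hat\zeta)\to(\xi^*,\zeta^*)$. Moreover $D_M\le1-c\varDelta^2$ on $\Theta$, where $\varDelta(\zeta)=\min_h|\zeta-\hat\zeta_h|$.

For any $\rho$, let $y_h$ be the mass it gives to the Voronoi cell of $\hat\zeta_h$. Put $u_i=(k*\rho)(x_i)/(k*\hat\rho)(x_i)-1$. The $u_i$ are bounded, so $\log(1+u_i)\le u_i-cu_i^2$. Also $\sum_iu_i=M\int(D_M-1)\,\dd\rho$. Moving the mass of each cell to $\hat\zeta_h$ changes $k*\rho$ by at most $C(\int\varDelta^2\dd\rho)^{1/2}$. By linear independence, therefore, $|y-\hat\xi|^2\le C(M^{-1}\sum_iu_i^2+\int\varDelta^2\dd\rho)$. Together these give
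\begin{equation}\label{quad}
\cL(\rho)-\cL(\hat\rho)\le-cM\Big(\int\varDelta^2\,\dd\rho+|y-\hat\xi|^2\Big).
\end{equation}

Let $\rho=\sum_{j\le L}\xi_j\delta_{\zeta_j}$. Its conditional law has a density with respect to its prior that is proportional to $e^{\cL(\rho)-\cL(\hat\rho)}$, up to a factor in $[e^{-\gamma},1]$. Put $p=(d+1)L_0-1$. The parameters with $L=L_0$ within $M^{-1/2}$ of the interior maximum $(\hat\xi,\hat\zeta)$ contribute at least $cM^{-p/2}$ to the normalising integral. By \eqref{quad}, the region $|y-\hat\xi|>\min_h\hat\xi_h/2$ contributes at most $e^{-cM}$. This region contains all $\rho$ with $L<L_0$. The same bound holds for the part of $\{L=L_0\}$ outside the stated event.

It remains to treat $L>L_0$ with all $y_h\ge c$. Fix one of the $L_0^L$ assignments of parents to cells. Integrating \eqref{quad} over $\zeta_j$ gives a factor
\[
C\min\{1,(M\xi_j)^{-d/2}\}\le C(M\xi_j)^{-1/2}.
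\]
The heaviest parent in each cell has $\xi_j\ge c/L$, and gives a further factor $(CL/M)^{(d-1)/2}$. If cell $h$ holds $n_h\ge1$ parents, the Dirichlet integral formula gives
\[
\int_{\{\min y_h\ge c\}}e^{-cM|y-\hat\xi|^2}\prod_j\xi_j^{-1/2}\,\dd\xi
=\int_{\{\min y_h\ge c\}}e^{-cM|y-\hat\xi|^2}\prod_h\frac{\pi^{n_h/2}y_h^{n_h/2-1}}{\Gamma(n_h/2)}\,\dd y
\le\frac{C^L}{M^{(L_0-1)/2}} .
\]
The density $(L-1)!$ of $\xi$ cancels the factorial in the Poisson law of $L-1$. So the value $L$ contributes at most $C^LM^{-(L-L_0)/2}M^{-p/2}$. The sum over $L>L_0$ is $O(M^{-(p+1)/2})$, which is negligible.
\end{proof}

We can now prove the theorem. Consider case (a). The prior has full weak support, because $g_N>0$ for all $N$ and the jumps obey the law of large numbers. By dominated convergence, the Kullback--Leibler divergence of $f_G$ from $f_0$ is weakly continuous in $G$. Schwartz's theorem (Ghosal and van der Vaart, 2017, Chapter 6) gives weak consistency of $f_G$. The map $G\mapsto f_G$ is injective, and continuous from a compact space into $L^1$ by Scheff\'e's lemma. Hence $G\to G_0$ weakly and $d_H(f_G,f_0)\to0$ in posterior probability.

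Since $G_0$ has infinite support, $M\to\infty$. All weights lie in $[1/(bM),b/M]$, so $K_n\to\infty$ by Lemma~\ref{active}. For the same reason, every weak limit $\mu$ of the empirical measures of the atoms satisfies $G_0/b\le\mu\le bG_0$, and is admissible. In case (b), Theorem~\ref{main} gives the same conclusions with $\mu=\mu_E$.

In both cases we apply Lemma~\ref{laplace} along weakly convergent subsequences. On its event, each active atom independently chooses any given parent with probability bounded below. Since $K_n\to\infty$, every parent has an active atom with probability tending to one. So, with high posterior probability, $L=L_n=L_0$ and each $U_h$ contains one parent. Finally, $\Delta\ge6$ implies that the Voronoi cell of the parent in $U_h$ contains the $1/2$-neighbourhood of $B_h$. The last assertion then follows from $G\to G_0$. \qed

\end{document}
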